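\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title[Local fundamental groups of Ricci limit spaces]
{On the local fundamental group of non-collapsed Ricci bounded limit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sun, Wang and Zhang on the local first
homology of the regular set in a non-collapsed limit of manifolds with bounded
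Ricci curvature. The proof is a volume comparison on the universal cover of the
regular set. It has explicit constants, and it also bounds the order of the
local fundamental group, as those authors conjectured.
\end{abstract}

\maketitle

\section{Introduction}

A non-collapsed limit of manifolds with bounded Ricci curvature is a Riemannian
manifold outside a closed set of codimension at least four
\cite{A90,CC97,CN15}. This paper concerns the loops that link this set.

We use the notation of \cite{SWZ}. Fix $n\in\mathbb Z_+$ and $v\in(0,1]$, and
let $\omega_n$ be the volume of the unit ball of $\mathbb R^n$. A space
$(X,d,p)$ belongs to $\cM(n,v)$ if it is a pointed Gromov--Hausdorff limit of
complete $n$-manifolds $(M_i,g_i,p_i)$ with
\begin{equation}\label{eq-class}
 |\Ric(g_i)|\le n-1,\qquad
 \vol(B_r(q))\ge v\omega_nr^n\quad\text{for } q\in B_1(p_i),\ 0<r\le1 .
\end{equation}
The \emph{effective regular set} $\cR_{\epsilon,\delta}$ consists of the points
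$x\in X$ such that, for every $r\in(0,\delta]$, the ball $B_r(x)$ is within
Gromov--Hausdorff distance $\epsilon r$ of an $r$-ball in $\mathbb R^n$. The
\emph{regular} and \emph{singular sets} are
$\cR=\bigcap_{\epsilon>0}\bigcup_{\delta>0}\cR_{\epsilon,\delta}$ and
$\cS=X\setminus\cR$. The sets $B_t(p)\cap\cR$ are connected (see
Section~\ref{sec-prelim}), and for $t\le1$ we put
\[
 \Gamma_t=\im\big(\pi_1(B_t(p)\cap\cR)\to\pi_1(B_1(p)\cap\cR)\big).
\]

The main theorem of Sun, Wang and Zhang \cite[Theorem 1.1]{SWZ} says that, for
some $t=t(n,v)$, the corresponding image in first homology has exponent at most
$C(n,v)$. We prove it in the following stronger form, which is
\cite[Conjecture 1]{SWZ}.

\begin{theorem}[Order bound for the local fundamental group]\label{thm-main}
Let $(X,d,p)\in\cM(n,v)$ and $t=v/(180n^2)$. Then $|\Gamma_t|<8/v$. In
particular, the order, and hence the exponent, of
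\[
 \im\big(H_1(B_t(p)\cap\cR,\mathbb Z)\to H_1(B_1(p)\cap\cR,\mathbb Z)\big)
\]
is less than $8/v$.
\end{theorem}

In \cite{SWZ} the exponent bound is deduced from a version for effective regular
sets, \cite[Theorem 1.2]{SWZ}. We go in the opposite direction, and recover that
version from Theorem~\ref{thm-main}, again with a bound on the order.

\begin{theorem}\label{thm-effective}
Let $t=v/(180n^2)$ and $\epsilon=\epsilon(n)/2$, with $\epsilon(n)$ as in
Theorem~\ref{thm-structure}. For each $\delta>0$ there is
$\delta'=\delta'(n,v,\delta)\in(0,\delta]$ such that every
$(X,d,p)\in\cM(n,v)$ satisfies
\[
 \big|\im\big(H_1(B_{t/2}(p)\cap\cR_{\epsilon,\delta},\mathbb Z)\to
 H_1(B_1(p)\cap\cR_{\epsilon,\delta'},\mathbb Z)\big)\big|<8/v .
\]
\end{theorem}

As an application we obtain the bound predicted in \cite[Section 5]{SWZ} in terms
of the volume density $\vol_p=\lim_{r\to0}\vol(B_r(p))/(\omega_nr^n)$.

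\begin{corollary}\label{cor-density}
Let $(X,d,p)\in\cM(n,v)$. For all sufficiently small $t$, the group $\Gamma_t$
is independent of $t$ and $|\Gamma_t|\le1/\vol_p$. If $X$ is a metric cone with
vertex $p$, then $|\pi_1(\cR)|\le1/\vol_p$.
\end{corollary}

For cones that are limits of K\"ahler manifolds, the last inequality was obtained
in \cite{SWZ} with the help of the algebraic results of \cite{Braun,XZ}.

The idea of the proof is to apply Anderson's volume counting argument
\cite{And90} directly to the universal cover of $B_1(p)\cap\cR$. This requires
Bishop's volume bound on that cover, which is incomplete. Convexity of $\cR$ is
not enough for this. A two-dimensional cone of angle less than $2\pi$ has convex
regular set, but its universal cover contains balls of infinite area. We
therefore multiply lengths by a function $u\ge1$, equal to $1$ plus a small sum
of Green's functions with poles on $\cS$. Since $\mathcal H^{n-3}(\cS)=0$, we can
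make $u$ close to $1$ away from $\cS$, and yet so large near $\cS$ that geodesics
from the base point do not reach $\cS$ in time $1/2$. The inequality
$\Delta u\le1$ controls the volume element along these geodesics. All of these
properties lift to any cover, whatever its degree.

To our knowledge, the only earlier proof of the exponent bound is the one in
\cite{SWZ}. It is an induction on $v$, which combines blow-up limits, an analysis
of cones, decompositions of $2$-chains relative to effective regular sets, and
results on fundamental groups of Ricci limit spaces. None of these steps is
needed here. Both proofs use the basic structure theory and the codimension four
theorem.

Our two tools have precedents. Comparison along geodesics of a conformal metric
$u^2g$, with $u$ a supersolution, goes back to Fischer-Colbrie \cite{FC} and
Shen--Ye \cite{SY}. Lemma~\ref{lem-comparison} is a variant of that technique;
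see \cite{WY,AX,HW} for related volume estimates. Pushing a small singular set
away by a conformal factor is a device from the study of scalar curvature
\cite{BHHSZ,BW,KWW}. Lower Ricci bounds are extended across singular sets of high
codimension in \cite{HS,AS}. Closest to our use of the cover is \cite{FGSW},
where the completed universal cover of the regular locus of a Calabi--Yau variety
is shown to be an RCD space. There the finiteness of local fundamental groups
\cite{Braun} is an input.

Section~\ref{sec-prelim} states the results that we quote.
Section~\ref{sec-proof} proves Theorem~\ref{thm-main}, and
Section~\ref{sec-applications} derives Theorem~\ref{thm-effective} and
Corollary~\ref{cor-density}. Section~\ref{sec-discussion} comments on the scope
of the method.

\section{Preliminaries}\label{sec-prelim}

We quote three standard results. On a limit space, $\vol$ denotes the Hausdorff
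measure $\mathcal H^n$.

\begin{theorem}[\cite{A90,Colding,CC97,CC00}]\label{thm-structure}
Let $(X,d,p)$ be the limit of manifolds $(M_i,g_i,p_i)$ satisfying
\eqref{eq-class}.
\begin{enumerate}[(1)]
\item The set $\cR$ is open and dense, and it is a smooth manifold with a
$C^{1,\alpha}$ Riemannian metric $g$. There is $\epsilon(n)\in(0,1)$ such that
$\cR_{\epsilon(n),\delta}\subset\cR$ for all $\delta>0$.
\item The measure $\vol$ vanishes on $\cS$ and is the Riemannian volume on $\cR$.
Moreover $\vol(B_r(q))\ge v\omega_nr^n$ for $q\in B_1(p)$ and $r\le1$.
\item For $x,y\in\cR$, the distance $d(x,y)$ is the infimum of the $g$-lengths of
curves in $\cR$ from $x$ to $y$.
\item Every compact subset of $\cR$ has a neighborhood $W$ which, for large $i$,
admits smooth open embeddings $f_i\colon W\to M_i$ with $f_i^*g_i\to g$ in
$C^1(W)$. In a metric space realizing the Gromov--Hausdorff convergence,
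$f_i(x)\to x$ uniformly on $W$.
\end{enumerate}
\end{theorem}

See \cite[Section 7]{CC97} for (1) and (4), \cite[Section 5]{CC97} for (2), and
\cite[Section 3]{CC00} for (3). By (3), any two points of $B_t(p)\cap\cR$ can be
joined inside this set to a regular point sufficiently near $p$. Thus
$B_t(p)\cap\cR$ is connected.

\begin{theorem}[\cite{CN15}]\label{thm-codim}
For $X\in\cM(n,v)$, the Hausdorff dimension of $\cS$ is at most $n-4$. In
particular $\cS=\emptyset$ if $n\le3$, and $\mathcal H^{n-3}(\cS)=0$ if $n\ge4$.
\end{theorem}

\begin{theorem}[\cite{LY}]\label{thm-heat}
There is $A=A(n,v)$ such that the heat kernel $\kappa_\tau$ of a complete
manifold $(M_i,g_i,p_i)$ satisfying \eqref{eq-class}, with distance $d_i$, obeys
\[
 A^{-1}\tau^{-n/2}e^{-Ad_i(z,x)^2/\tau}\le\kappa_\tau(z,x)
 \le A\tau^{-n/2}e^{-d_i(z,x)^2/(A\tau)}
\]
for all $z\in B_1(p_i)$, $x\in M_i$ and $0<\tau\le1$.
\end{theorem}

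For $n\ge3$ and $z\in B_1(p_i)$, let $G_z=\int_0^1\kappa_\tau(z,\cdot)\,d\tau$.
Away from $z$ this function is smooth and positive, and
$\Delta G_z=\kappa_1(z,\cdot)$. Integrating the bounds above and enlarging $A$,
we have on $M_i\setminus\{z\}$
\begin{equation}\label{eq-green}
 \begin{gathered}
 0\le\Delta G_z\le A,\qquad G_z\le A\,d_i(z,\cdot)^{2-n},\\
 G_z\ge A^{-1}d_i(z,\cdot)^{2-n}\quad\text{where }d_i(z,\cdot)\le1 .
 \end{gathered}
\end{equation}

\section{Proof of the main theorem}\label{sec-proof}

Fix $(X,d,p)\in\cM(n,v)$ and $o\in B_{1/4}(p)\cap\cR$, and put
$U=B_1(p)\cap\cR$. Let $\pi\colon(\widetilde U,\tilde o)\to(U,o)$ be the universal
cover, with the lifted metric $g$ and its length distance $\tilde d$.
Theorem~\ref{thm-main} will follow by counting from the next estimate.

\begin{theorem}\label{thm-bishop}
For $0<R\le1/2$, the ball $B_R(\tilde o)\subset\widetilde U$ has volume at most
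$e^{2nR}\omega_nR^n$.
\end{theorem}

We need two lemmas. The first is Bishop's inequality along the geodesics of a
conformal metric. All derivatives and norms in it refer to $h$.

\begin{lemma}\label{lem-comparison}
Let $(Y,h)$ be a connected smooth Riemannian $n$-manifold, possibly incomplete,
with $\Ric\ge-(n-1)$. Let $u\ge1$ be a smooth function with $\Delta u\le1$; if
$n\le2$, assume $u\equiv1$. Let $\rho$ and $\phi$ be the distances from a point
$y_0$ in the metrics $h$ and $u^2h$, respectively. Suppose that, for some
$R\in(0,1]$ and $\eta>0$, all unit speed $u^2h$-geodesics from $y_0$ exist for
time $R$, and $|\nabla u|\le1$ on $\{\rho\le\eta\}$. Then
\[
 E=\{\phi<R\}\cap\{\phi\le\rho+\eta^2\}\qquad\text{satisfies}\qquad
 \vol_h(E)\le u(y_0)\,e^{2nR}\omega_nR^n .
\]
\end{lemma}

\begin{proof}
For $u\equiv1$ this follows from the usual Bishop inequality, so let $n\ge3$. As
in the Hopf--Rinow theorem, each point of $\{\phi<R\}$ is joined to $y_0$ by a
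minimizing $u^2h$-geodesic. Discard $y_0$ and its cut locus, which have measure
zero. On the rest of $\{\phi<R\}$ the function $\phi$ is smooth, and we have polar
coordinates $(s,\theta)$, where $\theta\in S^{n-1}$ is the initial direction of
the minimizing geodesic and $s$ is its \emph{$h$-length}. Write
$d\vol_h=J\,ds\,d\theta$. Then $J/s^{n-1}$ extends smoothly to $s=0$ with value
$1$. Let a prime denote differentiation along the $h$-unit vector
$\nu=\partial_s$. We have
\[
 \nabla\phi=u\nu,\qquad \phi'=u,\qquad m:=\Delta\phi=\frac{(uJ)'}{J}.
\]

Differentiating $|\nabla\phi|=u$ gives $\nabla^2\phi(\nu,\cdot)=du$. So the trace
of $\nabla^2\phi$ on $\nu^\perp$ is $b:=m-u'$, and
$|\nabla^2\phi|^2\ge|\nabla u|^2+b^2/(n-1)$. Bochner's formula for $\phi$ reads
\[
 u\Delta u+|\nabla u|^2=|\nabla^2\phi|^2+um'+u^2\Ric(\nu,\nu).
\]
The gradient terms cancel, and since $\Delta u\le1\le u$ we get
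$m'\le nu-b^2/((n-1)u)$. Hence
\[
 (s^2m-2su)'=s^2m'+2sb-2u
 \le ns^2u+\Big(2sb-\frac{s^2b^2}{(n-1)u}\Big)-2u\le(n-3+ns^2)u,
\]
because the bracket is at most $(n-1)u$. As $m=O(1/s)$ near $s=0$, integration
yields
\begin{equation}\label{eq-laplacian}
 s^2m\le2su+(n-3+ns^2)\phi .
\end{equation}

Now consider the minimizing geodesic that ends at a point $y\in E$. Along it,
\begin{equation}\label{eq-excess}
 \phi\le su+s^2 .
\end{equation}
Indeed, for $s\le\eta$ we have $|u'|\le1$ on $[0,s]$, so
$\phi-su=\int_0^s(u(\sigma)-u(s))\,d\sigma\le s^2$. For $s\ge\eta$ we use that
$\phi-s$ is nondecreasing and that $s(y)\ge\rho(y)$. This gives
$\phi-su\le\phi-s\le\phi(y)-\rho(y)\le\eta^2\le s^2$.

Combining \eqref{eq-laplacian} and \eqref{eq-excess} with $\phi\le1\le u$, we find
\[
 (\log uJ)'=\frac mu\le\frac2s+\frac{(n-3)\phi}{s^2u}+\frac{n\phi}{u}
 \le\frac{n-1}{s}+2n .
\]
Therefore $J\le uJ\le u(y_0)e^{2ns}s^{n-1}$ at $y$. Since $s\le\phi<R$ on $E$,
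integrating in $(s,\theta)$ proves the lemma.
\end{proof}

The second lemma supplies the conformal factors. We build them on the
approximating manifolds, so that Lemma~\ref{lem-comparison} is applied only to
smooth metrics.

\begin{lemma}\label{lem-factor}
For all large $k$ there are an open set $\Omega_k\subset U$ containing $o$, a
smooth metric $h_k$ on $\Omega_k$, and a smooth function $u_k\ge1$ on $\Omega_k$,
with the following properties.
\begin{enumerate}[(a)]
\item On $\Omega_k$ we have $h_k\ge(1-1/k)g$, $\Ric(h_k)\ge-(n-1)$ and
$\Delta_{h_k}u_k\le1$.
\item Each compact set $K\subset B_{0.9}(p)\cap\cR$ lies in $\Omega_k$ for large
$k$, and $h_k\to g$ and $u_k\to1$ in $C^1(K)$.
\item All unit speed $u_k^2h_k$-geodesics from $o$ exist in $\Omega_k$ for time
$1/2$.
\end{enumerate}
If $n\le3$, then $u_k\equiv1$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm-codim}, we can cover the compact set
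$\cS\cap\overline B_{0.9}(p)$ by finitely many balls $B_{r_j}(z_j)$ centered on
it, with
\[
 r_j<1/k,\qquad\sum_jr_j^{n-3}<1/k .
\]
If that set is empty, as it is for $n\le3$, we use no balls. Put
\[
 \Omega_k=B_{0.9}(p)\setminus\bigcup_j\overline B_{r_j}(z_j).
\]
Its closure is a compact subset of $U$, on which $d(z_j,\cdot)\ge r_j$. Apply
Theorem~\ref{thm-structure}(4) to $\overline\Omega_k$. Choose $i=i(k)$ large, and
points $z_j'\in B_1(p_i)$ close to $z_j$, so that $h_k:=f_i^*g_i$ is $1/k$-close
to $g$ in the $C^1$ norm defined by $g$, and
\[
 \tfrac12d(z_j,x)\le d_i(z_j',f_i(x))\le2d(z_j,x)
 \qquad\text{for all $j$ and all }x\in\overline\Omega_k .
\]
On a neighborhood of $\overline\Omega_k$ define
\[
 u_k=1+4^{n-2}A\sum_jr_j^{n-3}\,G_{z_j'}\circ f_i .
\]
For $k\ge4$, \eqref{eq-green} gives the following bounds on $\overline\Omega_k$,
with $C=C(n,v)$:
\begin{gather}
 0\le\Delta_{h_k}u_k\le\frac Ck,\qquad
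 0\le u_k-1\le C\sum_jr_j^{n-3}d(z_j,\cdot)^{2-n},\label{eq-small}\\
 u_k\ge1/r_j\quad\text{where }d(z_j,\cdot)\le2r_j.\label{eq-large}
\end{gather}
In particular (a) holds for large $k$.

A compact subset of $B_{0.9}(p)\cap\cR$ has positive distance from $\cS$. So it
lies in $\Omega_k$ for large $k$, and by \eqref{eq-small} both $u_k-1$ and
$\Delta_{h_k}u_k$ tend to zero uniformly on it. Since $h_k\to g$ in $C^1$, the
interior $W^{2,q}$ estimate with $q>n$ \cite[Theorem 9.11]{GT} gives (b).

For (c), take $k$ so large that $d(o,z_j)>2r_j$ for all $j$. A geodesic from $o$
can be continued until it meets $\partial\Omega_k$. If it meets
$\partial B_{0.9}(p)$, its $g$-length is at least $0.65$. If it meets
$\overline B_{r_j}(z_j)$, it contains an arc in $\overline B_{2r_j}(z_j)$ of
$g$-length at least $r_j$, and this arc has $u_k^2g$-length at least $1$ by
\eqref{eq-large}. In both cases the $u_k^2h_k$-length of the geodesic is at least
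$0.65\sqrt{1-1/k}>1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-bishop}]
Let $Y_k$ be the component of $\pi^{-1}(\Omega_k)$ containing $\tilde o$. Lift
$h_k$ and $u_k$ to $Y_k$, and let $\rho_k$ and $\phi_k$ be the distances from
$\tilde o$ in $(Y_k,h_k)$ and $(Y_k,u_k^2h_k)$. By (a),
\begin{equation}\label{eq-lower}
 \phi_k\ge\rho_k\ge\sqrt{1-1/k}\;\tilde d(\tilde o,\cdot).
\end{equation}
Fix $\eta>0$ with $\overline B_{2\eta}(o)\subset B_{0.9}(p)\cap\cR$. For large
$k$ the set $\{\rho_k\le\eta\}$ projects into this ball, so $|\nabla u_k|\le1$ on
it by (b). Geodesics lift to covers, so by (a) and (c) all the hypotheses of
Lemma~\ref{lem-comparison} hold on $Y_k$. Thus the sets
$E_k=\{\phi_k<R\}\cap\{\phi_k\le\rho_k+\eta^2\}$ satisfy
\[
 \vol_g(E_k)\le(1-1/k)^{-n/2}\,u_k(o)\,e^{2nR}\omega_nR^n .
\]

Let $y\in B_R(\tilde o)$. Any curve from $\tilde o$ to $y$ of $g$-length less than
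$R$ projects to a compact subset of $B_{3/4}(p)\cap\cR$. By (b), the curve lies in
$Y_k$ for large $k$, and its $u_k^2h_k$-length tends to its $g$-length. Hence
$\limsup_k\phi_k(y)\le\tilde d(\tilde o,y)$. By \eqref{eq-lower}, both
$\phi_k(y)$ and $\rho_k(y)$ then converge to $\tilde d(\tilde o,y)<R$. So
$y\in E_k$ for all large $k$, and Fatou's lemma gives
\[
 \vol_g(B_R(\tilde o))\le\liminf_{k\to\infty}\vol_g(E_k)\le e^{2nR}\omega_nR^n .
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We follow the counting argument of \cite{And90}. Let $t,r>0$ and
$N\in\mathbb Z_+$ satisfy $R:=r+5Nt\le1/2$, and take $o\in B_t(p)\cap\cR$. We
claim that
\begin{equation}\label{eq-count}
 |\Gamma_t|\ge N\quad\Longrightarrow\quad
 N\,\vol(B_r(o))\le e^{2nR}\omega_nR^n .
\end{equation}

Let $\Sigma\subset\pi_1(U,o)$ be the set of classes of loops of length less than
$5t$. It is symmetric and contains the identity. Cut a piecewise smooth loop in
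$B_t(p)\cap\cR$ into arcs of length less than $t$. By
Theorem~\ref{thm-structure}(3), we can join the division points to $o$ by curves in
$\cR$ of length less than $2t$, and these curves stay in $U$. Hence $\Gamma_t$
lies in the subgroup generated by $\Sigma$. The sets
$\Sigma\subset\Sigma^2\subset\cdots$ increase strictly until they exhaust this
subgroup, so $|\Gamma_t|\ge N$ implies $|\Sigma^N|\ge N$.

We thus have $N$ distinct deck transformations, each moving $\tilde o$ by less
than $5Nt$. By Theorem~\ref{thm-structure}(3), every point of $B_r(o)\cap\cR$ has
a lift in $B_r(\tilde o)$. It therefore has at least $N$ lifts in
$B_R(\tilde o)$. As $\vol(\cS)=0$, we get
$N\,\vol(B_r(o))\le\vol(B_R(\tilde o))$, and \eqref{eq-count} follows from
Theorem~\ref{thm-bishop}.

Now take $N=\lceil8/v\rceil\le9/v$, $t=v/(180n^2)$ and $r=1/(4n)$. Then
$R\le(1+1/n)r\le1/(2n)$. If $|\Gamma_t|\ge N$, then \eqref{eq-count} gives
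\[
 8\le Nv\le e^{2nR}(R/r)^n\le e\,(1+1/n)^n<e^2,
\]
which is false. So $|\Gamma_t|\le N-1<8/v$. By the Hurewicz theorem, the image in
first homology is a quotient of $\Gamma_t$.
\end{proof}

\section{Applications}\label{sec-applications}

In the next proof we use Theorem~\ref{thm-structure}(4) for a convergent sequence
of spaces $X_i\in\cM(n,v)$, with $f_i$ mapping into the regular set of $X_i$. It
holds for the same reason as for manifolds. Anderson's theorem \cite{A90,CC97}
provides harmonic charts of definite size, with uniform $C^{1,\alpha}$ bounds, at
the centers of small almost Euclidean balls. These charts pass to limits, so they
exist on every member of $\cM(n,v)$, and Cheeger--Gromov compactness applies.

\begin{proof}[Proof of Theorem~\ref{thm-effective}]
Suppose that, for each $i$, the bound fails with $\delta'=\delta/i$ on some
$(X_i,d_i,p_i)\in\cM(n,v)$. After passing to a subsequence, these spaces converge
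to some $(X,d,p)\in\cM(n,v)$. The inequalities defining $\cR_{\epsilon,\delta}$
are preserved under limits. Hence
$K=\overline B_{t/2}(p)\cap\cR_{\epsilon,\delta}(X)$ is a compact subset of $\cR$,
and it contains all limit points of the sets
$K_i=B_{t/2}(p_i)\cap\cR_{\epsilon,\delta}(X_i)$.

Choose a compact smooth domain $P\subset B_t(p)\cap\cR$ with $K$ in its interior,
and let $U=B_1(p)\cap\cR$. The abelian group $H_1(P,\mathbb Z)$ is finitely
generated, hence so is the kernel of $H_1(P,\mathbb Z)\to H_1(U,\mathbb Z)$. This
kernel therefore maps to zero in $H_1(Q,\mathbb Z)$ for some compact set $Q$ with
$P\subset Q\subset U$. By Theorem~\ref{thm-main},
\begin{equation}\label{eq-PQ}
 \big|\im\big(H_1(P,\mathbb Z)\to H_1(Q,\mathbb Z)\big)\big|<8/v .
\end{equation}

Let $f_i\colon W\to X_i$ be the embeddings of a neighborhood of $Q$. By
compactness there is $a>0$ such that every $x\in Q$ is the center of a closed
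coordinate ball of radius $10a$ in $W$, on which $g$ is
$(1+\epsilon/100)$-bi-Lipschitz to the Euclidean metric. We may also require this
ball to lie in $P$ when $x\in K$. For large $i$, the metrics $f_i^*g_i$ are
$(1+\epsilon/50)$-bi-Lipschitz to the Euclidean metric on all these balls. It
follows that $f_i(Q)\subset\cR_{\epsilon,a}(X_i)$, and that $f_i(P)$ contains the
$a$-neighborhood of $f_i(K)$. So for large $i$,
\[
 K_i\subset f_i(P)\subset f_i(Q)\subset
 B_1(p_i)\cap\cR_{\epsilon,\delta/i}(X_i).
\]
By \eqref{eq-PQ}, the image of the composite inclusion in first homology has order
less than $8/v$. This contradicts the choice of $X_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-density}]
For $t'<t$ and a base point in $B_{t'}(p)\cap\cR$ we have
$\Gamma_{t'}\subset\Gamma_t$. By Theorem~\ref{thm-main} these groups are finite for
small $t$, so they stabilize as $t\to0$. Let $N$ be their eventual order. Fix
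$r<1/2$ and let $t\to0$ in \eqref{eq-count}, using $B_{r-t}(p)\subset B_r(o)$. We
obtain $N\,\vol(B_r(p))\le e^{2nr}\omega_nr^n$. Letting $r\to0$ gives
$N\le1/\vol_p$.

If $X$ is a cone with vertex $p$, then $\cR$ is invariant under dilations. So each
inclusion $B_t(p)\cap\cR\subset\cR$ is a homotopy equivalence, and
$\Gamma_t\cong\pi_1(\cR)$.
\end{proof}

\section{Discussion}\label{sec-discussion}

Corollary~\ref{cor-density} is sharp. Equality holds for $\mathbb R^4/\{\pm1\}$,
the blow-down of the Eguchi--Hanson metric.

The upper Ricci bound entered only through Theorems~\ref{thm-structure}
and~\ref{thm-codim}, and from the latter we needed only
$\mathcal H^{n-3}(\cS)=0$. The exponent $n-3$ arises because shielding a ball of
radius $r$ takes a conformal factor of size $1/r$, which is $r^{n-3}$ times the
size of the Green's function at distance $r$. Under a lower Ricci bound alone,
singularities of codimension two occur, and two-dimensional cones show that
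Theorem~\ref{thm-main} fails for the metric regular set. For limits of polarized
K\"ahler manifolds, \cite[Conjecture 2]{SWZ} proposes to use the complex analytic
regular set instead. We do not prove that conjecture, but our argument suggests an
approach to it.

\begin{question}
For a non-collapsed limit of polarized K\"ahler manifolds with Ricci curvature
bounded below, does Theorem~\ref{thm-bishop} hold with the complex analytic regular
set in place of $\cR$?
\end{question}

\end{document}
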